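\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Two Samples Suffice for Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal wants to pool the private data of several Bayesian agents, and can score their reports only against a few samples of her own. Frongillo, Chen, and Kash showed that one sample is enough exactly when a uniqueness condition holds, and that two are enough for categorical distributions. They left three conjectures about general exponential families.

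We prove that two samples suffice for every regular exponential family with its standard conjugate prior. One explicit score works for all of these families and needs no moment assumption. We then settle the three conjectures. The two that concern a single sample are true in dimension one and false in every higher dimension. In their place, we show that one sample suffices whenever the sufficient statistic is unbounded, and we classify the families in which one sample reveals nothing about confidence. The conjectured two-sample moment mechanism works in dimension one whenever its moments exist, but fails in general, even for finitely many outcomes. Finally, the choice of prior matters: on three outcomes there is a nonstandard conjugate prior for which no finite number of samples suffices.
\end{abstract}

\section{Introduction}

Suppose that Dana runs a clinic and asks two colleagues how likely the next patient is to have each of two unrelated conditions. One colleague has examined ten patients and the other ten thousand, but Dana does not know which is which. To combine their answers she must learn how much data lies behind each. She can reward her colleagues according to what she finds in her own patients. How many must she examine?

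Frongillo, Chen, and Kash~\cite{FCK}, henceforth FCK, introduced this problem. Their Theorem~2 says that one sample permits optimal aggregation if and only if an agent's prediction determines his hyperparameters, up to an equivalence. They verified this condition for several distributions. For categorical distributions, where it fails, their Theorem~4 gives a mechanism with two samples. For an exponential family on $\X$ with statistic $\phi$ of dimension $k$, they conjectured the following.
\begin{enumerate}
\item[(C1)] One sample permits optimal aggregation if and only if $|\X|>k+1$.
\item[(C2)] Eliciting $\E[\phi(x_1)]$ and $\E[\phi(x_1)\phi(x_2)^\top]$ permits optimal aggregation.
\item[(C3)] The map from hyperparameters to predictions is injective if and only if $|\X|>k+1$.
\end{enumerate}

Our main positive result, Theorem~\ref{thm:two}, removes the uniqueness condition at the price of one more sample. For every regular exponential family with its standard conjugate prior, a two-sample score elicits the hyperparameters themselves.

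We also study when the second sample can be spared. Theorem~\ref{thm:one} shows that it can if the statistic is unbounded, if its support has positive volume, or if $k=1$ and it takes at least three values. Theorem~\ref{thm:blind} characterizes the opposite extreme, where predictions do not depend on confidence at all. Dana's problem is of this kind, as is every decomposable graphical model. In all other families the hyperparameters are locally identifiable almost everywhere. These results prove (C1) and (C3) for $k=1$, and Corollary~\ref{cor:count} refutes them for every $k\ge2$.

Theorem~\ref{thm:moment} refutes (C2). Although two samples always carry enough information, the conjectured moments can lose it. Theorem~\ref{thm:prior} treats the wider class of conjugate priors allowed by FCK's definition. There two samples still suffice when $k=1$, while for $k=2$ no finite number need suffice.

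\subsection{Related Work}

The closest work is~\cite{FCK}, and we know of no earlier resolution of its conjectures. Casalaina-Martin et al.~\cite{CFMW} developed its two-sample idea into a theory of losses with several i.i.d.\ observations. Azrieli et al.~\cite{ACHL} study which features of a belief about a parameter can be elicited from a given experiment. Johnson et al.~\cite{JTDM} use predictions of pairs to measure the uncertainty of learned models.

Our score combines two classical ingredients. One is the spherical scoring rule (see~\cite{GR}). The other is the linearity of posterior means under conjugate priors, due to Jewell~\cite{Jewell} and Diaconis and Ylvisaker~\cite{DY}. Our one-dimensional arguments count sign changes, in the manner of Karlin~\cite{Karlin}.

The families in Theorem~\ref{thm:blind} have rational maximum likelihood estimators. Models with this property were characterized by Huh~\cite{Huh} and by Duarte, Marigliano, and Sturmfels~\cite{DMS}, and our product formula is a special case of their Horn parameterization. The factorization step in our proof is in the spirit of the Ore--Sato theorem on hypergeometric terms. The proof also compares two limits of the predictive distribution. For polytopes these limits are the Wachspress and Gibbs coordinates, which Romanowska et al.~\cite{RSZ} showed to agree on products of simplices. The first limit also appears in the theory of stringy integrals~\cite{AHL}.

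\section{Model and Background}

We use the model of~\cite{FCK}, specialized to exponential families.

\subsection{Agents and Mechanisms}

Nature draws $\theta$ from a commonly known prior. Each of $m\ge2$ agents privately observes a finite, possibly empty, multiset of samples from $p(x|\theta)$. The principal observes $d$ more. All samples are independent given $\theta$. A \emph{$d$-sample mechanism} pays $S(r,x_1,\dots,x_d)$ for a report $r$, and each agent maximizes his expected payment.

An agent's belief about one new sample is his \emph{posterior predictive distribution (PPD)}. A mechanism \emph{achieves optimal aggregation} if the reports always determine the PPD given the union of all agents' data. We say that $d$ samples \emph{suffice} for a family if such a mechanism exists whatever the hyperparameters of the prior are. We read (C1) in this sense.

Our impossibility results use a version of the argument in~\cite[Theorem~2]{FCK}.

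\begin{lemma}\label{lem:obstruction}
Suppose that there are finitely many outcomes, and that data sets $X,X'$ give different posteriors on the vector $p(\cdot|\theta)$. A mechanism under which $X$ and $X'$ share an optimal report does not achieve optimal aggregation. In particular, if $X$ and $X'$ give the same joint law to $d$ new samples, then no $d$-sample mechanism achieves it.
\end{lemma}

\begin{proof}
If $p(\cdot|X\uplus Y)=p(\cdot|X'\uplus Y)$ for every $Y$, then by the chain rule the two posteriors give the same probability to every finite sequence. They then have the same moments, and so coincide. Hence some $Y$ separates them. Give $Y$ to one agent, $X$ or $X'$ to another, and nothing to the rest. The same reports are optimal in both cases, but the required outputs differ.
\end{proof}

\subsection{Exponential Families}

The law of $x$ given $\phi(x)$ does not depend on $\theta$, so we identify each outcome with its statistic. Thus we have a measure $\lambda$ on $\reals^k$ with closed support $\X$, and densities
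\[
p(x|\theta)=e^{\ip{\theta,x}-g(\theta)},\qquad g(\theta)=\log\int e^{\ip{\theta,x}}\lambda(dx).
\]
Throughout, the family is \emph{minimal}, meaning that $\X$ lies in no hyperplane, and \emph{regular}, meaning that $\Theta=\{g<\infty\}$ is nonempty and open. Regularity is the hypothesis of the Diaconis--Ylvisaker theorem on which FCK base their conjectures. It is automatic when $\X$ is bounded.

Let $\M$ be the interior of the convex hull of $\X$. We use the following standard facts~\cite{BN}. The function $g$ is analytic and strictly convex. Its gradient $\nabla g(\theta)=\E[x|\theta]$ is a diffeomorphism from $\Theta$ to $\M$, with inverse $\mu\mapsto\theta_\mu=\nabla g^*(\mu)$, where $g^*$ is the convex conjugate. For $\mu\in\M$, the sublevel sets of
\[
V_\mu(\theta)=g(\theta)-g(\theta_\mu)-\ip{\mu,\theta-\theta_\mu}\ \ge0
\]
are compact subsets of $\Theta$.

\subsection{Conjugate Priors}

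Write $\hat x=(x,1)$. The hyperparameters $\eta=(\nu,n)$ range over the open convex cone $\HH=\{n\hat\mu:n>0,\ \mu\in\M\}$. The \emph{standard conjugate prior} has Lebesgue density
\[
\pi_\eta(\theta)=e^{\ip{\nu,\theta}-ng(\theta)}/Z(\eta)\ \propto\ e^{-nV_\mu(\theta)},\qquad \mu=\nu/n .
\]
Diaconis and Ylvisaker~\cite[Theorems 1 and 2]{DY} proved that $Z(\eta)<\infty$ and $\int\nabla g\,\pi_\eta=\nu/n$ for all $\eta\in\HH$. All priors are standard except in Section~\ref{sec:prior}.

Observing $x$ changes $\eta$ to $\eta+\hat x\in\HH$. If the prior is $\eta_0$ and agent $i$ holds $\eta_i$, the pooled posterior has hyperparameter
\begin{equation}\label{eq:pool}
\eta_0+\textstyle\sum_i(\eta_i-\eta_0).
\end{equation}
The PPD $p(\cdot|\eta)$ has $\lambda$-density
\[
f_x(\eta)=Z(\eta+\hat x)/Z(\eta).
\]
As a Laplace transform, $Z$ is analytic on $\HH$. In particular $f_x(\eta)$ is continuous in $x$, so the PPD determines it at every $x\in\X$.

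We will need $x$ itself, and not only $\nabla g$, to be integrable.

\begin{lemma}\label{lem:mean}
For every $\eta\in\HH$ we have $\E[\|x\|\mid\eta]<\infty$ and $\E[x|\eta]=\nu/n$.
\end{lemma}

\begin{proof}
Let $V=V_\mu$. Choose $\epsilon>0$ with $C=\log\E[e^{\epsilon\|x\|}|\theta_\mu]<\infty$. The variational inequality for relative entropy gives
\[
\epsilon\,\E[\|x\|\mid\theta]\le C+\mathrm{KL}\big(p(\cdot|\theta)\,\|\,p(\cdot|\theta_\mu)\big)
= C+\ip{\theta-\theta_\mu,\nabla V(\theta)}-V(\theta).
\]
Let $v(r)$ be the restriction of $V$ to a ray from $\theta_\mu$. Then $v'\ge0$, and integration by parts gives $n\int r^kv'e^{-nv}dr\le k\int r^{k-1}e^{-nv}dr$. Integrating over directions shows that $\ip{\theta-\theta_\mu,\nabla V}$ has $\pi_\eta$-mean at most $k/n$. This proves integrability. The mean then follows from Fubini's theorem and~\cite{DY}.
\end{proof}

\section{The One-Sample Case}

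With one sample, the principal can elicit the PPD by a strictly proper scoring rule, and she can learn nothing more~\cite[Lemma~1]{FCK}. By~\eqref{eq:pool}, one sample suffices whenever $\varphi:\eta\mapsto p(\cdot|\eta)$ is injective. This can often be read off from the support.

\begin{theorem}\label{thm:one}
The map $\varphi$ is injective, and one sample suffices, in each of these cases:
\begin{enumerate}
\item[(a)] $\X$ has positive Lebesgue measure in $\reals^k$;
\item[(b)] $\X$ is unbounded;
\item[(c)] $k=1$ and $|\X|\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\eta\ne\eta'$ have the same PPD. By Lemma~\ref{lem:mean} we may write $\eta=n\hat\mu$ and $\eta'=n'\hat\mu$ with $n<n'$. Let $V=V_\mu$. The ratio $\pi_{\eta'}/\pi_\eta$ is proportional to $e^{-(n'-n)V}$, so $\sigma=(\pi_{\eta'}-\pi_\eta)e^{-g}$ has the sign of $c-V$ for some $c>0$. The function
\[
\Phi(y)=\int_\Theta e^{\ip{y,\theta}}\sigma(\theta)\,d\theta=f_y(\eta')-f_y(\eta)
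\]
is analytic on a convex open set containing $\overline\M$, and it vanishes on $\X$. We contradict each hypothesis in turn.

(a) We have $\Phi(\mu)=e^{g^*(\mu)}\int(e^{-V}-e^{-c})(\pi_{\eta'}-\pi_\eta)>0$. So $\Phi$ is not identically zero, and its zero set is Lebesgue null.

(b) Let $K=\{V\le c\}$. Choose $\epsilon>0$ so that the compact shell $\{\epsilon\le\mathrm{dist}(\theta,K)\le3\epsilon\}$ lies in $\Theta$. On this shell $\sigma$ is negative and bounded away from zero. For a unit vector $e$, let $\theta^e$ maximize $\ip{e,\cdot}$ over $K$. The ball of radius $\epsilon$ about $\theta^e+2\epsilon e$ lies in the shell, and on it $\ip{e,\theta}\ge\ip{e,\theta^e}+\epsilon$. Since $\sigma<0$ outside $K$, every point $re\in\X$ with $r>0$ satisfies
\[
0=\Phi(re)\le e^{r\ip{e,\theta^e}}\,(C_1-C_2e^{r\epsilon}),
\]
where $C_1,C_2>0$ do not depend on $r$ or on the direction. Hence $r$ is bounded.

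(c) Now $K=[a,b]$ with $a<b$. Given distinct $y_1,y_2,y_3\in\X$, choose a nonzero combination $T(\theta)=\sum_i\alpha_ie^{y_i\theta}$ vanishing at $a$ and $b$. By Rolle's theorem $T$ has at most two real zeros, counted with multiplicity, so it changes sign exactly at $a$ and $b$. Thus $T\sigma$ has a constant strict sign elsewhere. But $\int T\sigma=\sum_i\alpha_i\Phi(y_i)=0$.
\end{proof}

Part (b) covers the Gamma, Beta, Dirichlet, and negative binomial families, and Normal families with unknown mean and covariance. Part (c) covers the binomial with at least two trials. When $k=1$ the only remaining family is the Bernoulli, for which one sample fails~\cite{FCK}. So (C1) and (C3) hold in dimension one.

In higher dimensions the categorical family is not the only obstacle.

\begin{definition}
A family is \emph{factorizable} if $\X$ is finite and there are nonempty events $E_1,\dots,E_J\subseteq\X$, integers $c_j$, and constants $\kappa_x>0$ such that each indicator $1_{E_j}$ is an affine function of $x\in\X$, the sum $\sum_jc_j1_{E_j}$ is zero, and
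\begin{equation}\label{eq:factor}
\Pr[x|\theta]=\kappa_x\prod_{j:\,x\in E_j}\Pr[E_j|\theta]^{c_j}\qquad\text{for all }x,\theta.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:blind}
The PPD depends only on $\nu/n$ if and only if the family is factorizable. In that case one sample does not suffice. In every other case, almost every point of $\HH$ has a neighborhood on which $\varphi$ is injective.
\end{theorem}

\begin{proof}
The equivalence is proved in Appendix~\ref{app:blind}. For a factorizable family, take the prior $\eta_*=\sum_{x\in\X}\hat x$. An agent who has seen each outcome once holds $2\eta_*$, and has the same PPD as an agent who has seen nothing. Lemma~\ref{lem:obstruction} applies.

Otherwise, for some $x\in\X$, the analytic function $\partial_nf_x(n\hat\mu)$ is not identically zero, so it is nonzero almost everywhere. Wherever it is nonzero, the pair $(\mu,f_x)$ is a local coordinate system on $\HH$. The PPD determines this pair.
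\end{proof}

\paragraph{Two coins}
Dana's family consists of two independent Bernoulli variables, so $|\X|=4>k+1=3$. It is factorizable: give exponent $1$ to the four events that fix one coordinate, and exponent $-2$ to $\X$. This already refutes (C1) and (C3).

\paragraph{Graphical models}
A discrete undirected graphical model is factorizable if and only if it is decomposable. In a decomposable model, the joint probability is the product of the clique marginals divided by the product of the separator marginals. Adding the event $\X$ with exponent $-1$ gives~\eqref{eq:factor}. (The PPD in this case is also known from the theory of hyper Dirichlet priors~\cite{DL}.) Conversely, \eqref{eq:factor} makes the maximum likelihood estimate a rational function of the data. Geiger, Meek, and Sturmfels~\cite{GMS} proved that this happens only for decomposable models.

\medskip
In fact, no criterion that only counts outcomes and dimensions can be correct.

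\begin{corollary}\label{cor:count}
Let $k\ge2$ and $N\ge k+2$. Among $k$-dimensional families on $N$ outcomes with counting measure, there is one for which $\varphi$ is injective, and one for which a single sample does not suffice.
\end{corollary}

\begin{proof}
The \emph{pyramid} over a finite family has outcomes $(\X\times\{0\})\cup\{e_{k+1}\}$. Let $\zeta$ be its new natural parameter and $a$ its new hyperparameter. Substituting $\zeta=g(\theta)+\xi$ turns the prior density into a multiple of
\[
e^{\ip{\nu,\theta}-(n-a)g(\theta)}\cdot e^{a\xi}(1+e^\xi)^{-n}.
\]
So the PPD gives mass $a/n$ to the new outcome, and is $p(\cdot|\nu,n-a)$ conditionally on the old ones. Taking a pyramid therefore preserves injectivity of $\varphi$. It also preserves the property $\varphi(\eta_*)=\varphi(2\eta_*)$, where $\eta_*=\sum_x\hat x$.

For the first family, take $k-1$ successive pyramids over $N-k+1$ points on a line, and use Theorem~\ref{thm:one}(c). For the second, take $k-2$ pyramids over the vertices of a regular $(N-k+2)$-gon centered at the origin. By symmetry the polygon's PPD is uniform at both $\eta_*$ and $2\eta_*$, so Lemma~\ref{lem:obstruction} applies.
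\end{proof}

\section{The Two-Sample Case}

An agent with little data is moved a great deal by a new sample, and an agent with much data is hardly moved. The principal can exploit this. She asks for the hyperparameters, updates them herself with her first sample, and scores the updated mean against her second.

\begin{theorem}\label{thm:two}
For every regular exponential family and every $\eta\in\HH$, an agent who holds $\eta$ and is paid
\begin{equation}\label{eq:score}
S(r,x_1,x_2)=\frac{\ip{r+\hat x_1,\ \hat x_2}}{\|r+\hat x_1\|},\qquad r\in\HH,
\end{equation}
has a finite expected score that is uniquely maximized at $r=\eta$. Hence $S$ achieves optimal aggregation for every standard conjugate prior.
\end{theorem}

\begin{proof}
We have $|S|\le\|\hat x_2\|$, which is integrable by Lemma~\ref{lem:mean}. The same lemma, applied to $\eta+\hat x_1$, gives
\begin{equation}\label{eq:linear}
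\E[\hat x_2|x_1]=\frac{\eta+\hat x_1}{n+1}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
(n+1)\,\E[S(r,x_1,x_2)]=\E\left[\frac{\ip{r+\hat x_1,\eta+\hat x_1}}{\|r+\hat x_1\|}\right]\le\E\|\eta+\hat x_1\|.
\]
Equality holds if and only if $r+\hat x_1=c\,(\eta+\hat x_1)$ almost surely, for some $c=c(x_1)>0$. The last coordinate shows that $c$ does not depend on $x_1$. Then $(c-1)\hat x_1=r-c\eta$ almost surely. Since $x_1$ is not almost surely constant, $c=1$ and $r=\eta$. The principal now applies~\eqref{eq:pool}.
\end{proof}

The number of samples is optimal, by Theorem~\ref{thm:blind}. The report has $k+1$ coordinates. No shorter report that is continuous in $\eta$ can determine $\eta$, because an open subset of $\reals^{k+1}$ has no continuous injection into $\reals^k$.

When second moments are finite, \eqref{eq:linear} gives the classical credibility identity (cf.~\cite{Jewell})
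\begin{equation}\label{eq:cov}
\Cov(x_1,x_2)=\frac{\Cov(x_1,x_1)}{n+1},
\qquad\text{so that}\qquad
n=\frac{\E\|x_1\|^2-\E\ip{x_1,x_2}}{\E\ip{x_1,x_2}-\|\E x_1\|^2}.
\end{equation}
For indicator vectors this is the formula in~\cite[Theorem~4]{FCK}.

The score~\eqref{eq:score} also works when these moments do not exist. Consider the logarithmic series family, with $\lambda(\{x\})=1/x$ on the positive integers. As $\theta\uparrow0$, the function $g'(\theta)^2\pi_\eta(\theta)$ has order $\theta^{-2}(\log(1/|\theta|))^{-n-2}$. So $\E[x_1x_2]=\infty$ for every $\eta$.

\section{The Moment Mechanism}

The mechanism of (C2) elicits every quantity in the formula for $n$ in~\eqref{eq:cov} except $\E\|x_1\|^2$. FCK's intuition was that $\Cov(x_1,x_2)$, the posterior covariance of the mean parameter, should decrease as $n$ grows with $\nu/n$ fixed. This is guaranteed only in dimension one.

\begin{theorem}\label{thm:moment}
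Consider the reports $\E[x_1]$ and $\E[x_1x_2^\top]$.
\begin{enumerate}
\item[(a)] If $k=1$, they determine $\eta$ whenever they are finite.
\item[(b)] For every $k\ge2$, there is a finite family in which they do not determine $\eta$.
\item[(c)] For every $n_0>0$ and all sufficiently large $k$, there is a finite $k$-dimensional family in which they fail to achieve optimal aggregation from the prior $(0,n_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first report gives $\mu$. With $V=V_\mu$, the second then gives $\int V'^2e^{-nV}/\int e^{-nV}$. For $t>0$ there are exactly two points with $V=t$. Let $a(t)$ be the sum of $|V'|$ over these points, and $b(t)$ the sum of $1/|V'|$. By strict convexity, $a$ is strictly increasing and $b$ is strictly decreasing. Substituting $s=nV$, the ratio equals
\[
\int_0^\infty a(s/n)e^{-s}ds\Big/\int_0^\infty b(s/n)e^{-s}ds,
\]
which is strictly decreasing in $n$ wherever it is finite.

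\medskip
For (b) and (c), let $\lambda$ give mass $1$ to each point of $\{\pm1\}^k$ and mass $w>0$ to each of the $2k$ points $\pm Re_i$, where $R>\sqrt k$. (This is the image of Lebesgue measure on an interval under a step function $\phi$, so it fits the definition in~\cite{FCK}.) Let $q(n,w)$ be the total probability of the points $\pm Re_i$ under the PPD at $\eta=(0,n)$.

By symmetry under signed permutations, the reports at this $\eta$ are $0$ and a multiple of the identity matrix. By~\eqref{eq:cov}, the trace of that matrix is
\[
M(n,w)=\frac{k+(R^2-k)\,q(n,w)}{n+1}.
\]
This function is continuous. Dividing $\lambda$ by $w$ and using dominated convergence shows that $q(n,w)\to1$ as $w\to\infty$. Hence
\begin{equation}\label{eq:largew}
\lim_{w\to\infty}M(n,w)=R^2/(n+1).
\end{equation}

(b) Take $\sqrt k<R<k$. By Lemma~\ref{lem:limits} in the appendix, as $n\to0$ the probability $q(n,w)$ tends to a limit $q_0$ that does not depend on $w$. Since $R<k$, the point $(1,\dots,1)$ is a vertex of the convex hull of $\X$, and so $q_0<1$. Thus $M_0=k+(R^2-k)q_0$ is less than $R^2$.

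Choose $n_1>0$ with $R^2/(n_1+1)>M_0$. By~\eqref{eq:largew}, choose $w$ with $M(n_1,w)>M_0$. The function $M(\cdot,w)$ tends to $M_0$ at zero and to $0$ at infinity, so it takes some value twice.

\medskip
(c) Write $n=n_0$, take $R=k^{2/3}$, and let $k\to\infty$. It is enough to find $w$ with $M(n,w)=M(n+2,w)$. Then an agent who has seen nothing and one who has seen $\{x,-x\}$ make the same report, and Lemma~\ref{lem:obstruction} applies. By~\eqref{eq:largew}, $M(n,w)>M(n+2,w)$ for large $w$. So by continuity we need only one $w$ with the opposite inequality.

Put $\chi(t)=2\cosh t$ and $z(s)=\int_\reals\chi^{-s}$. Let $P_s$, with expectation $\E_s$, make the coordinates $\theta_i$ independent with density $\chi^{-s}/z(s)$. The function
\[
\gamma(s)=-(\log z)'(s)=\E_s\log\chi(\theta_1)
\]
is positive, and it is strictly decreasing because $-\gamma'$ is a nonzero variance. Let
\[
U=\sum\nolimits_i\chi(R\theta_i)\Big/\prod\nolimits_i\chi(\theta_i),\qquad Y(s,w)=\E_s(1+wU)^{-s}.
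\]
Since $e^{g}=(1+wU)\prod_i\chi(\theta_i)$, we have
\begin{equation}\label{eq:q}
q(s,w)=\frac{\E_s[wU(1+wU)^{-s-1}]}{Y(s,w)}=-\frac1s\,\frac{\partial\log Y(s,w)}{\partial\log w}.
\end{equation}
The numerator of $U$ lies between $1$ and $2k\exp(R\max_i|\theta_i|)$. The coordinates have exponential tails, so $\max_i|\theta_i|=O(\log k)$ in probability. Since $R\log k=o(k)$, the law of large numbers gives
\begin{equation}\label{eq:lln}
k^{-1}\log U\to-\gamma(s)\quad\text{in $P_s$-probability.}
\end{equation}

Set $w^*=e^{k\gamma(n+1)}$. By~\eqref{eq:lln}, $w^*U\to0$ in $P_n$-probability. Therefore
\[
\sup_{w\le w^*}q(n,w)\le\frac{\E_n\min(1,w^*U)}{Y(n,w^*)}\to0 .
\]
As $k=o(R^2)$, it follows that $M(n,w)=o(R^2)$ uniformly for $w\le w^*$.

Next, \eqref{eq:lln} gives $Y(n+2,1)\to1$. On the other hand,
\[
Y(n+2,w^*)\le\E_{n+2}\frac1{w^*U}\le\frac1{w^*}\left(\frac{z(n+1)}{z(n+2)}\right)^k=e^{-k\delta},
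\]
where $\delta=\gamma(n+1)-\int_{n+1}^{n+2}\gamma(s)\,ds>0$. By~\eqref{eq:q} and the mean value theorem in $\log w$, some $w\in[1,w^*]$ satisfies
\[
q(n+2,w)\ge\frac{\delta-o(1)}{(n+2)\,\gamma(n+1)}.
\]
For this $w$, the trace $M(n+2,w)$ is at least a fixed positive multiple of $R^2$. It therefore exceeds $M(n,w)$ once $k$ is large.
\end{proof}

\section{Nonstandard Conjugate Priors}\label{sec:prior}

FCK's definition of conjugacy asks only that the hyperparameters update linearly. For any prior $\rho$ on $\Theta$, the measures proportional to $e^{\ip{\nu,\theta}-ng(\theta)}\rho(d\theta)$ update in this way. One might hope that two samples suffice for all of these priors. Again the answer changes between dimensions one and two.

\begin{theorem}\label{thm:prior}
\begin{enumerate}
\item[(a)] If $k=1$, a two-sample mechanism achieves optimal aggregation for every prior $\rho$.
\item[(b)] For the categorical family on three outcomes, there is a prior $\rho$ with compact support in $\Theta$ such that, for every $d$, no $d$-sample mechanism achieves optimal aggregation.
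\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use Brier scores to elicit the means of $\arctan x_1$ and $\arctan x_1\cdot\arctan x_2$. These are the first two posterior moments of $t(\theta)=\E[\arctan x|\theta]$. The function $t$ is strictly increasing, since $t'=\Cov(x,\arctan x\mid\theta)>0$.

Let $\pi\neq\pi'$ be two posteriors. Then $d\pi'/d\pi=e^u$, where $u=a\theta-bg(\theta)+c$ takes both signs. As $u$ is affine, strictly convex, or strictly concave, it has one or two zeros $\theta_i$ and changes sign at each. Let $T=\prod_i(t-t(\theta_i))$. Then $T\,(e^u-1)$ has a constant strict sign on $\{u\ne0\}$, so $\int T\,d\pi'\ne\int T\,d\pi$. Since $T$ has degree at most two in $t$, the reports differ. The reports thus determine each agent's posterior $\pi_i$, and the pooled posterior is proportional to $\rho\prod_i(d\pi_i/d\rho)$.

\medskip
(b) Parameterize the family by the points $p$ of the open probability triangle, with center $o$. Put
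\[
b(p)=27p_1p_2p_3,\qquad F_d(p)=(3p_1)^{d+1}-3p_2 .
\]
Note that $b\le1$, with equality only at $o$. Let $\mathcal Q_d$ be the set of monomials in $p_1,p_2$ of degree at most $d$. We will construct $\rho$ and integers $s_d\ge0$ such that, for every $d\ge1$, we have $\rho(F_d\ne0)>0$ and
\begin{equation}\label{eq:orth}
\int b^{s_d}F_d\,Q\,d\rho=0\qquad\text{for all }Q\in\mathcal Q_d .
\end{equation}

This is enough. Let $X$ and $X'$ both contain $s_d$ copies of every outcome. Add $d+1$ copies of outcome~1 to $X$, and one copy of outcome~2 to $X'$. The posteriors are proportional to $b^{s_d}(3p_1)^{d+1}\rho$ and $b^{s_d}(3p_2)\rho$. By~\eqref{eq:orth} they have the same normalizing constant and the same moments up to degree $d$. They differ because $\rho(F_d\ne0)>0$. Lemma~\ref{lem:obstruction} applies.

\emph{One value of $d$.} Let $N$ be an open neighborhood of $o$. Suppose that a polynomial $Q$ of degree at most $d$ has $F_dQ\ge0$ on $N\setminus\{o\}$. Then $Q$ vanishes on an arc of the curve $F_d=0$, across which $F_d$ changes sign. On that curve the monomials $p_1^ip_2^j\in\mathcal Q_d$ are multiples of the distinct powers $p_1^{i+(d+1)j}$, so $Q=0$.

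Hence the vectors $(F_d(p)Q(p))_{Q\in\mathcal Q_d}$, for $p\in N\setminus\{o\}$, lie in no closed half-space through the origin. Finitely many of them therefore positively span the whole space. We obtain a finite set $T\subset N\setminus\{o\}$ on which the functions $F_dQ$ are linearly independent, and positive weights $y^0$ on $T$ against which they all sum to zero.

\emph{All values of $d$.} We build measures $\rho_d$ with increasing finite supports $S_d\subset\{1/2<b<1\}$. We maintain that the functions $b^{s_j}F_jQ$, for $j\le d$ and $Q\in\mathcal Q_j$, are linearly independent on $S_d$ and have $\rho_d$-integral zero. The previous step gives $\rho_1$, with $s_1=0$.

Given $\rho_{d-1}$, choose $\beta$ with $\max_{S_{d-1}}b<\beta<1$, and take $T$ and $y^0$ for $N=\{b>\beta\}$. For a trial exponent $s$, put unknown masses $a_p$ on $S_{d-1}$ and $y_p(\beta/b(p))^s$ on $T$. Divide the equations with $j=d$ by $\beta^s$. We get a homogeneous linear system in $(a,y)$.

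As $s\to\infty$, its matrix tends to a block diagonal matrix of full row rank, whose kernel contains the positive vector $(\rho_{d-1},y^0)$. So for large $s$ the matrix has full row rank and a kernel vector arbitrarily close to this one. Choose $s_d$ so large that all masses are positive, each old mass changes by a factor in $[1-2^{-d},1+2^{-d}]$, and the new masses total at most $2^{-d}$.

The measures $\rho_d$ converge in total variation to a finite measure that charges every point of every $S_d$. Its normalization $\rho$ satisfies~\eqref{eq:orth}, has $\rho(F_d\neq0)>0$, and is supported in the compact set $\{b\ge1/2\}$.
\end{proof}

\section{Future Work}

For every regular family with its standard prior, the principal needs either one sample or two. We have not decided which in all cases. The remaining families are non-factorizable, with $k\ge2$ and bounded support of volume zero. For them $\varphi$ is locally injective almost everywhere, but distinct hyperparameters may still share a PPD, as they do for regular polygons. We also do not know the least dimension in which Theorem~\ref{thm:moment}(c) can occur.

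Our results do not cover non-regular families. There the posterior mean can acquire a boundary term~\cite{MP}, and~\eqref{eq:linear} can fail. It would be interesting to know whether two samples still suffice.

\appendix

\section{Limits of Predictive Distributions}

Let $\X$ be bounded, so that $\Theta=\reals^k$, and put $h(u)=\max_{x\in\X}\ip{u,x}$. The convex function $h$ is differentiable almost everywhere. So for almost every $u$ the maximizer is unique, and we call it $x(u)$. For $\mu\in\M$, let $W_\mu$ be the law of $x(u)$ when $u$ has density proportional to $e^{\ip{\mu,u}-h(u)}$. This law depends on $\lambda$ only through its support.

\begin{lemma}\label{lem:limits}
If $\X$ is bounded, then $p(\cdot|n\hat\mu)$ converges weakly to $p(\cdot|\theta_\mu)$ as $n\to\infty$, and to $W_\mu$ as $n\to0$.
\end{lemma}

\begin{proof}
The first limit, noted in~\cite{FCK}, holds because $e^{-nV_\mu}$ concentrates at $\theta_\mu$. For the second, scale $\lambda$ to be a probability measure and substitute $\theta=u/n$. Then $u$ has density proportional to $e^{\ip{\mu,u}-ng(u/n)}$. As $n\downarrow0$,
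\[
ng(u/n)=\log\|e^{\ip{u,\cdot}}\|_{L^{1/n}(\lambda)}\ \uparrow\ h(u).
\]
For $n\le1$ these unnormalized densities are therefore dominated by the integrable function $e^{\ip{\mu,u}-g(u)}$. Also, $p(\cdot|u/n)$ tends to the point mass at $x(u)$ whenever the maximizer is unique. Dominated convergence finishes the proof.
\end{proof}

\section{Factorizable Families}\label{app:blind}

We prove the equivalence in Theorem~\ref{thm:blind}.

\subsection{Necessity}

Suppose that the PPD depends only on $\mu=\nu/n$. By Theorem~\ref{thm:one}(b), $\X$ is bounded. By Lemma~\ref{lem:limits},
\begin{equation}\label{eq:three}
p(\cdot|n\hat\mu)=p(\cdot|\theta_\mu)=W_\mu\qquad\text{for all }n>0,\ \mu\in\M.
\end{equation}

\paragraph{The support is finite}
Translate $x$ so that $0\in\M$, and replace $\lambda$ by the member of the family with mean zero. These changes only reparameterize the family and its priors. Now $\lambda=W_0$ and $g^*(0)=0$. In polar coordinates,
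\[
W_\mu(E)\ \propto\ \int_{\|u\|=1}1\{x(u)\in E\}\,\big(h(u)-\ip{\mu,u}\big)^{-k}\,du .
\]
Choose $C$ with $h(u)+h(-u)\le Ch(u)$ for all $u$. Let $z\in\X$, $0\le t<1$, and $\mu=tz$. Then
\[
(1-t)h(u)\le h(u)-\ip{\mu,u}\le Ch(u),
\]
so the density $dW_\mu/dW_0$ varies by a factor of at most $(C/(1-t))^k$. By~\eqref{eq:three}, this density is the continuous function $e^{\ip{\theta_\mu,x}-g(\theta_\mu)}$. Hence $\ip{\theta_\mu,\cdot}$ has oscillation at most $k\log(C/(1-t))$ on $\X$, and so on its convex hull. Comparing $z$ with $0$ gives
\[
\frac{d}{dt}g^*(tz)=\ip{\theta_{tz},z}\le k\log\frac{C}{1-t}.
\]
Integrating, $g^*(tz)\le B:=k(1+\log C)$. Letting $t\uparrow1$ in Fenchel's inequality, we get $g(\theta)\ge\ip{\theta,z}-B$ for all $\theta$.

Now take $z=x(u)$ and $\theta=ru$. Dominated convergence gives
\[
\lambda(\{z\})=\lim_{r\to\infty}e^{g(ru)-r\ip{u,z}}\ge e^{-B}.
\]
So $x(u)$ takes only finitely many values. These values carry $W_0=\lambda$, so $\X$ is finite.

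\paragraph{The predictions are rational}
Write $q_x(\eta)=\Pr[x|\eta]>0$. Up to a null set, $\{u:x(u)=x\}$ is a pointed polyhedral cone, on which $h(u)=\ip{x,u}$. Triangulate it. The integral of $e^{-\ip{x-\mu,u}}$ over a simplicial cone with generators $u_1,\dots,u_k$ is
\[
|\det(u_1,\dots,u_k)|\Big/\prod\nolimits_i\ip{x-\mu,u_i}.
\]
By~\eqref{eq:three}, each $q_x$ is thus a rational function of $\eta$, homogeneous of degree zero.

\paragraph{The factors are indicators}
Write $q_x=\kappa_x\prod_PP^{e_x(P)}$. Here $P$ ranges over pairwise non-proportional irreducible homogeneous polynomials, each of which occurs in some $q_x$. Exchangeability of two samples gives the identity of rational functions
\[
q_x(\eta)\,q_y(\eta+\hat x)=q_y(\eta)\,q_x(\eta+\hat y).
\]
Every translate of $P$ is irreducible and has top-degree part $P$. So by unique factorization the identity holds for each $P$ separately. With $e_x=e_x(P)$, it reads
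\begin{equation}\label{eq:cocycle}
\left(\frac{P(\eta+\hat x)}{P(\eta)}\right)^{e_y}=\left(\frac{P(\eta+\hat y)}{P(\eta)}\right)^{e_x}\qquad\text{for all }x,y\in\X .
\end{equation}

The translations that fix $P$ form a linear subspace $L$, because a periodic polynomial in one variable is constant. This subspace is proper, and the vectors $\hat x$ span $\reals^{k+1}$. So $E=\{x\in\X:\hat x\notin L\}$ is nonempty. Taking $x\in E$ and $y\notin E$ in~\eqref{eq:cocycle} gives $e_y=0$. Hence some $x\in E$ has $e_x=c\ne0$. For any $y\in E$, comparing irreducible factors in~\eqref{eq:cocycle} now gives $e_y=c$ and $P(\cdot+\hat y)=P(\cdot+\hat x)$. The latter says that $\hat y-\hat x\in L$.

It follows that $L$ is a hyperplane. The linear form $\ell$ with kernel $L$ and $\ell(\hat x)=1$ satisfies $\ell(\hat y)=1_E(y)$ on $\X$. The polynomial $P$ is homogeneous and irreducible and depends only on $\ell$, so after rescaling $P=\ell$.

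Listing the factors as $\ell_1,\dots,\ell_J$, with events $E_j$ and exponents $c_j$, we have shown that
\begin{equation}\label{eq:horn}
\Pr[x|\theta_{\nu/n}]=\kappa_x\prod_{j:\,x\in E_j}\ell_j(\eta)^{c_j}.
\end{equation}
Homogeneity gives $\sum_jc_j1_{E_j}=0$. Since $\ell_j(\hat\mu)=\Pr[E_j|\theta_\mu]>0$, setting $n=1$ gives~\eqref{eq:factor}, with $\kappa_x>0$. \qed

\subsection{Sufficiency}

Let the family be factorizable, and let $\ell_j$ be the linear form with $\ell_j(\hat x)=1_{E_j}(x)$. Then $\ell_j>0$ on $\HH$, and~\eqref{eq:horn} holds. Fix $\eta=(\nu,n)$ and generate a sequence as follows. Given $x_1,\dots,x_t$, put $\eta_t=\eta+\sum_{i\le t}\hat x_i$, and draw $x_{t+1}$ from~\eqref{eq:horn} evaluated at $\eta_t$. We will show that this sequence is the $\pi_\eta$-mixture of i.i.d.\ sequences. Its first term then gives $p(\cdot|\eta)=p(\cdot|\theta_{\nu/n})$, as required.

Let $G(\eta)=\prod_j\Gamma(\ell_j(\eta))^{c_j}$. The right side of~\eqref{eq:horn} equals $\kappa_xG(\eta+\hat x)/G(\eta)$. So $x_1,\dots,x_t$ has probability $\prod_i\kappa_{x_i}\cdot G(\eta_t)/G(\eta)$, and the sequence is exchangeable. By de Finetti's theorem it is i.i.d.\ given a random probability vector $p$, which is the almost sure limit of the successive predictions. Let $Q$ be the law of $p$.

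The event $x_{t+1}\in E_j$ has conditional probability $\ell_j(\eta_t)/(n+t)$, and $\ell_j(\eta_t)$ increases by one exactly when it occurs. This is a P\'olya urn. So the ratio is either identically $1$ or converges to a Beta variable. In both cases its limit is almost surely positive, and by~\eqref{eq:factor} so is every coordinate of $p$. A positive vector belongs to the family exactly when $\log(p_x/\lambda(\{x\}))$ is affine in $x$, and this condition passes to positive limits. We may therefore regard $Q$ as a law on $\Theta$.

It remains to identify $Q$. We use a variant of the Diaconis--Ylvisaker characterization of priors with linear posterior means. Let $\bar x(p)=\sum_xp_xx$. For a $C^1$ function $T$ on $\reals^\X$, define
\[
DT(p)=\sum\nolimits_xp_x\,(x-\bar x(p))\,\frac{\partial T}{\partial p_x}(p).
\]
On the family, $DT=\nabla_\theta T$. For a monomial $T=p_{x_1}\cdots p_{x_t}$ we have $DT=(\sum_ix_i-t\bar x)\,T$. The prediction after $x_1,\dots,x_t$ has mean $(\nu+\sum_ix_i)/(n+t)$, and this says exactly that
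\[
\int\big(DT+(\nu-n\bar x)\,T\big)\,dQ=0 .
\]
By linearity and polynomial approximation, the same holds for every $C^1$ function $T$.

On the family, $\theta$ is an affine function of $(\log p_x)_x$. So, using a cutoff, every $\psi\in C^1_c(\Theta)$ is the restriction of such a $T$. Since $\nu-n\nabla g=\nabla\log\pi_\eta$, we obtain
\[
\int\nabla(\psi\,\pi_\eta)\,\frac{dQ}{\pi_\eta}=0\qquad\text{for all }\psi\in C^1_c(\Theta).
\]
Thus the measure $Q/\pi_\eta$ has zero distributional gradient, and is a multiple of Lebesgue measure. Hence $Q$ has density $\pi_\eta$. \qed

\end{document}
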